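\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ax}{Ax}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[teo]{Question}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}

\title[Robust representations without domination]{Robust representations without domination:\\ a torsion-free group in every dimension $d\ge 4$}
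\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bochi, Potrie and Sambarino asked whether a robustly quasi-isometric representation of a hyperbolic group must be Anosov. We exhibit a single torsion-free, one-relator hyperbolic group which has, for every $d\ge4$, a nonempty open set of Zariski dense quasi-isometric embeddings into $\SL(d,\R)$ that are not Anosov. The open sets constructed by Tsouvalas rely either on torsion or, for $d\ge756$, on superrigidity. Our group is a limit group, and the mechanism is different: its relation prevents a multiple eigenvalue from splitting.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper compares two properties of a linear representation of a word-hyperbolic group:
\begin{enumerate}[label=\arabic*.]
\item all nearby representations are quasi-isometric embeddings;
\item the representation is Anosov.
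\end{enumerate}
The second implies the first \cite{Labourie,GW}. We show that the converse fails on an open set, for a torsion-free group, in $\SL(d,\R)$ for every $d\ge4$.

\medskip

Bochi, Potrie and Sambarino \cite{BPS} identified the Anosov property with the existence of a dominated splitting. For diffeomorphisms, robust transitivity forces such a splitting \cite{BDP}, and this led them to ask whether a robustly discrete and faithful, or robustly quasi-isometric, representation is necessarily Anosov \cite[\S4.4]{BPS}. The question also appears in the ICM addresses of Potrie \cite{Potrie} and Kassel \cite{Kassel}. Its model is Sullivan's theorem \cite{Sullivan} that a finitely generated, torsion-free, non-rigid Kleinian group all of whose small deformations are faithful is convex cocompact.

Carvajales, Lessa and Potrie \cite{CLP} proved that robustly quasi-isometric reducible representations of free groups into $\SL(3,\R)$ are Anosov. In the negative direction, a hyperbolic Coxeter group has a robustly discrete and faithful representation in dimension $5$ which is not Anosov, although it is a limit of Anosov representations \cite[Example~8.5]{DGKLM}. The work closest to ours is that of Tsouvalas, who gave two constructions of \emph{open sets} of quasi-isometric, non-Anosov representations. The first uses free products of uniform lattices of $\mathrm{Sp}(n,1)$ and Corlette's superrigidity; over $\R$ it applies in dimension at least $756$ (see \cite{Ts1} and the introduction of \cite{Ts2}). The second applies in every dimension $d\ge3$, but it needs torsion: it uses virtually free groups and the local rigidity of their finite subgroups \cite{Ts2}. In both, the failure of domination survives perturbation because certain subgroups cannot be deformed.

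\medskip

We use neither torsion nor superrigidity. Our group is
\begin{equation}\label{e.group}
\Gamma=\big\langle\, b,t_2,t_3,t_4 \;\big|\; b^2\cdot t_2b^{-2}t_2^{-1}\cdot t_3b^2t_3^{-1}\cdot t_4b^{-2}t_4^{-1}\,\big\rangle ,
\end{equation}
the same for all $d$. We represent $b^2$ by a matrix which fixes a hyperplane pointwise; this rules out domination of every index. The product of two such matrices fixes a subspace of codimension two, whatever their positions. Consequently $(d-2)^2$ of the scalar equations expressing the relation hold automatically along the set where $b^2$ has this form. That set has codimension exactly $(d-2)^2$, and these equations turn out to define it locally. So no small deformation can leave it.

\medskip

The main result, Theorem~\ref{t.main}, is stated in Section~\ref{s.statement}. In Section~\ref{s.family} we build a family of representations out of hyperbolic four-holed spheres with short boundary. In Section~\ref{s.cones} we prove, by means of invariant cones, that they are quasi-isometric embeddings. In Section~\ref{s.persistence} we show that the family contains all small deformations of its generic members. Section~\ref{s.conclusion} completes the proof. An estimate from plane hyperbolic geometry is deferred to the appendix.

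We do not settle the question for free groups or closed surface groups, nor for torsion-free groups in dimension $3$; see \S\ref{ss.questions}.

\section{The group and the main theorem}\label{s.statement}

\subsection{Statement}

Let $\sigma_1(g)\ge\dots\ge\sigma_d(g)$ be the singular values of $g\in\GL(d,\R)$, and let $|\cdot|$ denote word length. A representation $\rho$ of a finitely generated group into $\GL(d,\R)$ is a \emph{quasi-isometric embedding} if there are $c,C>0$ such that
$$
\log\frac{\sigma_1}{\sigma_d}(\rho(\gamma))\ge c|\gamma|-C\quad\text{for all }\gamma .
$$
If the group is torsion-free, such a representation is discrete and faithful. The representation is \emph{$p$-dominated} if the same inequality holds with $\sigma_p/\sigma_{p+1}$ in place of $\sigma_1/\sigma_d$. This is equivalent to being $p$-Anosov \cite{KLP,BPS}.

From now on $\Gamma$ is the group \eqref{e.group}.

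\begin{teo}\label{t.main}
The group $\Gamma$ is torsion-free and word-hyperbolic. For every $d\ge4$ there is an open set $\Omega\subset\Hom(\Gamma,\GL(d,\R))$, which meets $\Hom(\Gamma,\SL(d,\R))$, such that every $\rho\in\Omega$ has the following properties:
\begin{enumerate}
\item $\rho$ is a quasi-isometric embedding, hence discrete and faithful;
\item $\rho(b^2)$ has an eigenspace of dimension $d-1$, and $\rho$ is not $p$-dominated for any $p\in\{1,\dots,d-1\}$;
\item the Zariski closure of $\rho(\Gamma)$ contains $\SL(d,\R)$;
\item $\rho$ is not locally rigid, even among representations with the same determinant.
\end{enumerate}
\end{teo}

\subsection{The structure of the group}\label{ss.group}

Let $\Sigma$ be a compact sphere with four holes. Choose standard generators
$$
S=\pi_1(\Sigma)=\langle h_1,h_2,h_3,h_4\mid h_1h_2^{-1}h_3h_4^{-1}\rangle,
$$
so that $h_1,h_2^{-1},h_3,h_4^{-1}$ are the oriented boundary loops. The element
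$$
w\coloneqq h_1h_2^{-1}=h_4h_3^{-1}
$$
is represented by a simple curve which cuts $\Sigma$ into two pairs of pants. Putting $t_1\coloneqq1$ and $h_i=t_ib^2t_i^{-1}$ presents $\Gamma$ as the fundamental group of a graph of groups, with vertex groups $S$ and $\langle b\rangle$ and four cyclic edge groups.

The vertex groups are free, so $\Gamma$ is torsion-free. The subgroups $\langle h_i\rangle$ form a malnormal family in $S$. Any segment of length three in the Bass--Serre tree has an interior vertex of type $S$, so its pointwise stabilizer is trivial. An acylindrical graph of hyperbolic groups with quasiconvex edge groups is hyperbolic \cite{BF}. This proves the first sentence of Theorem~\ref{t.main}.

The next two remarks are not used in the proofs.

\begin{obs}[$\Gamma$ is a limit group]
The assignment $t_2,t_3\mapsto t$, $t_4\mapsto 1$ defines a retraction of $\Gamma*\langle t\rangle$ onto the free group $\langle b,t\rangle$, under which $S$ has non-abelian image. Thus $\Gamma*\Z$ is a hyperbolic floor over a free group. By a theorem of Sela (see \cite[Theorem~3.8]{LPS}) it has the same first-order theory as that free group. In particular $\Gamma$ is fully residually free.
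\end{obs}

\begin{obs}[$\Gamma$ is a Kleinian group]
Glue $\Sigma\times[0,1]$ to a solid torus along four parallel annuli, each winding twice around the core. The result is a book of $I$-bundles with fundamental group $\Gamma$, and it is convex cocompact hyperbolic by Thurston's hyperbolization theorem; compare \cite{AC}. So $\Gamma$ does have Anosov representations into $\mathrm{SO}(3,1)\subset\SL(d,\R)$. By Theorem~\ref{t.main}, its Anosov representations into $\SL(d,\R)$ are not dense in the interior of the set of discrete and faithful ones.
\end{obs}

\section{A family of representations}\label{s.family}

\subsection{Pages}

The group $\GL(2,\R)$ acts isometrically on the upper half-plane $\HH^2$, matrices of negative determinant acting antiholomorphically. A \emph{page} is a representation $\theta\colon S\to\GL(2,\R)$ such that:
\begin{itemize}
\item for some $\ell\in(0,\frac12)$, each $\theta(h_i)$ has eigenvalues $e^\ell$ and $1$;
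\item the action on $\HH^2$ is the holonomy of a hyperbolic metric on $\Sigma$ with geodesic boundary, in which the closed geodesic $w$ has length less than $1$.
\end{itemize}
All four boundary geodesics then have length $\ell$. The second condition is open in $\Hom(S,\GL(2,\R))$.

Pages exist for every $\ell\in(0,\frac12)$. To see this, take a metric with the prescribed lengths, and lift its holonomy to $j\colon S\to\SL(2,\R)$ so that the free generators $h_1,h_2,h_3$ have positive trace. In a hyperbolic pair of pants the product of the three boundary traces is negative \cite{Goldman}. Hence $j(w)$ has negative trace and $j(h_4)$ has positive trace, and we may put $\theta(h_i)=e^{\ell/2}j(h_i)$. Using Fenchel--Nielsen coordinates, we can also deform any page continuously so as to change $\ell$.

Fix a page. Let $\tilde\Sigma\subset\HH^2$ be the universal cover of $\Sigma$, a convex set. Let $\Ax_i\subset\partial\tilde\Sigma$ be the axis of $\theta(h_i)$, and let $o_i$ be its point nearest to the axis of $\theta(w)$. Choose \emph{frames} $g_i\in\GL(2,\R)$ with $|\det g_i|=1$ and
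$$
g_i^{-1}\theta(h_i)g_i=\diag(e^\ell,1),\qquad g_i(\sqrt{-1})=o_i,\qquad g_i^{-1}(\tilde\Sigma)\subset\{\operatorname{Re}z\ge0\}.
$$
They are unique up to sign and, locally, can be chosen to depend continuously on $\theta$. We regard them as part of the page.

A \emph{crossing} is a triple $(i,s,k)$ with $i,k\in\{1,2,3,4\}$ and $s\in S$, where $s\notin\langle h_i\rangle$ if $i=k$. Equivalently, $\Ax_i$ and $\theta(s)\Ax_k$ are distinct components of $\partial\tilde\Sigma$. The \emph{length} $D$ of the crossing is the length of their common perpendicular. The endpoints of this perpendicular can be written as
\begin{equation}\label{e.feet}
g_i\big(e^{a}\sqrt{-1}\big)\quad\text{and}\quad\theta(s)g_k\big(e^{a'}\sqrt{-1}\big).
\end{equation}
We call the crossing \emph{reduced} if $a,a'\in[0,\ell)$. Every crossing becomes reduced when $s$ is replaced by a suitable element of $\langle h_i\rangle s\langle h_k\rangle$.

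Define the \emph{collar width} $\omega$ by $\sinh\omega\,\sinh(\ell/2)=1$. Then $\omega>2$, and $\omega\to\infty$ as $\ell\to0$. The following lemma is proved in Appendix~\ref{s.appendix}.

\begin{lem}\label{l.crossing}
Let $(i,s,k)$ be a reduced crossing of length $D$, and let $M=g_i^{-1}\theta(s)g_k$. There is a number $\delta$ with $|\delta|\le D-2\omega$ such that, putting $m=e^{(D+\delta)/2}\ge e^\omega$,
$$
M=\pm\begin{pmatrix}m_{11}&-m_{12}\\ m_{21}&-m_{22}\end{pmatrix}
\quad\text{with}\quad \frac m6\le m_{11},m_{12},m_{21},m_{22}\le 2m,
$$
and $|\det M|\le2e^\delta$.
\end{lem}

\subsection{Assembling a representation}\label{ss.assemble}

Fix $d\ge4$. Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and put
$$
L=\langle e_2,\dots,e_d\rangle,\qquad E=\langle e_3,\dots,e_d\rangle .
$$
We use the splittings $\R^d=\R\oplus L=\R^2\oplus E$ and $L=\R\oplus E$. Let
$$
J=1\oplus(-I_E)\in\GL(L).
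$$
Given a page $\theta$ and a quadruple $A=(A_1,\dots,A_4)\in\GL(L)^4$, set
$$
B=e^{\ell/2}\oplus J,\qquad \tau_i=(g_i\oplus I_E)(1\oplus A_i).
$$
Then $B^2=e^\ell\oplus I_L$ and $\tau_iB^2\tau_i^{-1}=\theta(h_i)\oplus I_E$. Hence the formulas
$$
\rho_{\theta,A}(b)=B,\qquad\rho_{\theta,A}(t_i)=\tau_1^{-1}\tau_i
$$
define a representation of $\Gamma$. For $s\in S$ we have
\begin{equation}\label{e.syllable}
\rho_{\theta,A}(t_i^{-1}st_k)=(1\oplus A_i^{-1})(M\oplus I_E)(1\oplus A_k),\qquad M=g_i^{-1}\theta(s)g_k .
\end{equation}

\begin{obs}
On $S$ we have a Fuchsian representation, twisted by a character, plus a trivial summand. Representations of this kind were studied by Barbot \cite{Barbot} and Lahn \cite{Lahn}, and also in \cite{CLP}. Here the character is tuned so that domination breaks down along the four boundary curves.
\end{obs}

Let $x_i=A_i^{-1}e_2\in L$, and let $\psi_i(y)$ be the $e_2$-coordinate of $A_iy$. Thus $\psi_i(x_i)=1$. We say that $A$ is \emph{separated} if
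\begin{equation}\label{e.separated}
\psi_k(J^\epsilon x_i)<0\quad\text{for all $i,k$ and all $\epsilon\in\{0,1\}$, unless $i=k$ and $\epsilon=0$.}
\end{equation}
This open condition is analogous to the sign condition on the Cartan matrix of a linear reflection group \cite{Vinberg}. It is here that $d\ge4$ is essential.

\begin{lem}\label{l.separated}
Separated quadruples exist, with arbitrarily prescribed signs of $\det A_1,\dots,\det A_4$.
\end{lem}

\begin{proof}
Put $\alpha_k=k\pi/4$ and, writing $y=\sum y_ne_n$,
$$
x_k=e_2+(\cos\alpha_k)e_3+(\sin\alpha_k)e_4,\qquad
\psi_k(y)=-4y_2+5(y_3\cos\alpha_k+y_4\sin\alpha_k).
$$
Then $\psi_k(J^\epsilon x_i)=5\cos(\alpha_k-\alpha_i+\epsilon\pi)-4$. This equals $1$ if $i=k$ and $\epsilon=0$, and is at most $5/\sqrt2-4<0$ otherwise. Let $A_k$ send $x_k$ to $e_2$, and send $\ker\psi_k$ onto $E$ by an isomorphism with the desired orientation.
\end{proof}

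\section{Invariant cones and quasi-isometric embeddings}\label{s.cones}

This section is devoted to the following statement.

\begin{prop}\label{p.QI}
Let $\cA$ be a compact set of separated quadruples. There is $\ell_0>0$ such that, if $A\in\cA$ and $\theta$ is a page with $\ell<\ell_0$, then $\rho=\rho_{\theta,A}$ is a quasi-isometric embedding. Moreover, the upper left entry of $\rho(\gamma)$ is nonzero for every $\gamma\in\Gamma$.
\end{prop}

\subsection{A normal form}

\begin{lem}\label{l.normal}
Every $\gamma\in\Gamma$ can be written as
\begin{equation}\label{e.normal}
\gamma=b^{n_N}\,\gamma_N\,b^{n_{N-1}}\cdots b^{n_1}\,\gamma_1\,b^{n_0},\qquad \gamma_\nu=t_{i_\nu}^{-1}s_\nu t_{k_\nu},\quad N\ge0,
\end{equation}
where each $(i_\nu,s_\nu,k_\nu)$ is a reduced crossing and, for $1\le\nu<N$, either $i_\nu\ne k_{\nu+1}$ or $n_\nu$ is odd. If $D_\nu$ are the lengths of these crossings, then
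\begin{equation}\label{e.length}
|\gamma|\le C\Big(\sum_{\nu=1}^N D_\nu+\sum_{\nu=0}^N|n_\nu|\Big),
\end{equation}
where $C$ depends only on the page.
\end{lem}

\begin{proof}
Since $t_1=1$, each $t_i^{\pm1}$ has the form $t_{i'}^{-1}st_{k'}$ with $s=1$. So $\gamma$ has an expression \eqref{e.normal} with unrestricted $s_\nu\in S$. Take one with $N$ minimal. Each triple is a crossing, because $t_i^{-1}h_i^nt_i=b^{2n}$. The condition on consecutive triples holds, because $t_ib^{2n}t_i^{-1}\in S$ would allow two factors to be merged. Making the crossings reduced changes the $n_\nu$ only by even integers.

For a reduced crossing we have $d(o_i,\theta(s)o_k)\le D+1$ and $D\ge1$. Since $S$ acts properly and cocompactly on $\tilde\Sigma$, the \v Svarc--Milnor lemma gives \eqref{e.length}.
\end{proof}

\subsection{The cones}

Write $A_ky=\psi_k(y)e_2+Q_ky$ with $Q_ky\in E$, and put $R_{ik}=A_i^{-1}Q_k$. By compactness of $\cA$, there are $r,\kappa,K>0$ with the following properties. For all $A\in\cA$, all indices, and all $y\in L$ with $\|y-x_{i'}\|\le r$,
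$$
\|R_{ik}J^\epsilon y\|\le K,\qquad |\det A_k/\det A_i|\le K,
$$
and $\psi_k(J^\epsilon y)\le-\kappa$ unless $i'=k$ and $\epsilon=0$. Let $c=\frac16\min\{\kappa,\frac1{12}\}$. We choose $\ell_0$ so small that $\ell<\ell_0$ implies
\begin{equation}\label{e.ell0}
c\,e^\omega\ge\frac Kr\qquad\text{and}\qquad\frac\omega2\ge\frac{\log 2K}{d}-\log c .
\end{equation}
Our cones are those spanned by the compact sets
$$
\cC_i=\big\{(u,y)\in\R\oplus L:\ \tfrac1{12}\le u\le12,\ \|y-x_i\|\le r\big\}.
$$

\begin{lem}\label{l.cones}
Let $(i,s,k)$ be a reduced crossing, and let $m$ be as in Lemma~\ref{l.crossing}. Let $z\in\cC_{i'}$ and $n\in\Z$, where $i'\ne k$ or $n$ is odd. Then
$$
\rho(t_i^{-1}st_k\,b^n)z\in\pm\lambda\,\cC_i\quad\text{for some}\quad\lambda\ge c\,m\max\{1,e^{n\ell/2}\}.
$$
Also, for every $n\in\Z$, the vector $\rho(t_i^{-1}st_k\,b^n)e_1$ is a nonzero multiple of an element of $\cC_i$.
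\end{lem}

\begin{proof}
Let $z=(u,y)$, so that $B^nz=(e^{n\ell/2}u,J^ny)$. Put
$$
\xi=e^{n\ell/2}u\ge \tfrac1{12}e^{n\ell/2},\qquad\zeta=-\psi_k(J^ny)\ge\kappa .
$$
By \eqref{e.syllable} and Lemma~\ref{l.crossing}, the image of $z$ is
$$
\pm\big(m_{11}\xi+m_{12}\zeta,\ \lambda x_i+R_{ik}J^ny\big),\qquad\text{where }\lambda=m_{21}\xi+m_{22}\zeta .
$$
We have $\lambda\ge\frac m6(\xi+\zeta)$, which gives the stated lower bound. The ratio of $m_{11}\xi+m_{12}\zeta$ to $\lambda$ lies in $[\frac1{12},12]$. Finally, $\|R_{ik}J^ny\|/\lambda\le K/(ce^\omega)\le r$ by \eqref{e.ell0}. For $z=e_1$ the same formula applies with $y=0$ and $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.QI}]
Write $\gamma$ as in Lemma~\ref{l.normal}, and let $\delta_\nu,m_\nu$ be given by Lemma~\ref{l.crossing}. Start from a vector of some $\cC_{i'}$, with $i'\ne k_1$ if $N\ge1$, and apply Lemma~\ref{l.cones} $N$ times. On each $\cC_i$ both $u$ and $\|y\|$ are bounded away from zero, which takes care of the last factor $B^{n_N}$. We obtain
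$$
\|\rho(\gamma)\|\ge c_1\prod_{\nu=1}^N(c\,m_\nu)\prod_{\nu=0}^N\max\{1,e^{n_\nu\ell/2}\},
$$
with $c_1>0$ independent of $\gamma$. On the other hand, by \eqref{e.syllable},
$$
|\det\rho(\gamma)|\le\prod_{\nu=1}^N(2Ke^{\delta_\nu})\prod_{\nu=0}^Ne^{n_\nu\ell/2}.
$$
We compare these products factor by factor. Using $\delta\ge-(D-2\omega)$, $d\ge4$ and \eqref{e.ell0}, we get
\begin{align*}
\log(cm)-\frac1d\log(2Ke^\delta)
&=\frac D2+\Big(\frac12-\frac1d\Big)\delta+\log c-\frac{\log2K}d\\
&\ge\frac Dd+\Big(1-\frac2d\Big)\omega-\frac\omega2\ \ge\ \frac Dd .
\end{align*}
Also, $\max\{0,n\ell/2\}-n\ell/(2d)\ge|n|\ell/(2d)$. Since $\sigma_d\le|\det|^{1/d}$, it follows that
$$
\log\frac{\sigma_1}{\sigma_d}(\rho(\gamma))\ge\log c_1+\frac1d\sum_{\nu=1}^ND_\nu+\frac\ell{2d}\sum_{\nu=0}^N|n_\nu| .
$$
Together with \eqref{e.length}, this shows that $\rho$ is a quasi-isometric embedding.

If $N\ge1$, Lemma~\ref{l.cones} also shows that $\rho(\gamma)e_1$ is a nonzero multiple of a vector of $B^{n_N}\cC_{i_N}$. So its first coordinate is nonzero. For $N=0$ this is obvious.
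\end{proof}

\section{Persistence of the multiple eigenvalue}\label{s.persistence}

Call two representations of $\Gamma$ into $\GL(d,\R)$ \emph{equivalent} if they differ by a conjugation and by multiplication by a character $\Gamma\to\R^*$. Every generator has exponent sum zero in the relator, so a character can take arbitrary values on $b,t_2,t_3,t_4$.

For an endomorphism $X$ of $L=\R\oplus E$ or of $\R^d=\R^2\oplus E$, let $X_{EE}\in\End(E)$ be its lower right block. To a quadruple $A$ we associate the linear map
\begin{equation}\label{e.Lambda}
\Lambda_A\colon\End(E)\to\End(E),\qquad
\Lambda_A(\eta)=\sum_{i=1}^4(-1)^{i+1}\,(A_i)_{EE}\;\eta\;(A_i^{-1})_{EE}.
\end{equation}

\begin{prop}\label{p.persistence}
Let $\theta$ be a page, and suppose that $\Lambda_A$ is invertible. Then every representation $\rho\colon\Gamma\to\GL(d,\R)$ sufficiently close to $\rho_{\theta,A}$ is equivalent to some $\rho_{\theta',A'}$. As $\rho\to\rho_{\theta,A}$, the page $\theta'$ (with its frames) and the quadruple $A'$ can be taken to converge to $\theta$ and $A$.
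\end{prop}

\begin{proof}
\emph{Step 1: normalization.} The matrix $B$ has simple eigenvalues $e^{\ell/2}$ and $1$, and it equals $-I$ on $E$. So, after conjugating $\rho$ by a matrix close to $I$ and rescaling $\rho(b)$ by a number close to $1$, we may assume that
$$
\rho(b)=\diag(e^{\ell'/2},1)\oplus B_-,
$$
with $\ell'$ close to $\ell$ and $B_-$ close to $-I_E$. Put $\eta=B_-^2-I_E$ and $\tau_i'=\tau_1\rho(t_i)$. Then $\tau_i'$ is close to $\tau_i$, and $\rho(t_i)=(\tau_1')^{-1}\tau_i'$. In terms of the matrices
\begin{equation}\label{e.H}
H_i=\tau_i'\,\big(\diag(e^{\ell'},1)\oplus(I_E+\eta)\big)\,(\tau_i')^{-1},
\end{equation}
the relation of $\Gamma$ reads
\begin{equation}\label{e.relation}
H_1H_2^{-1}=H_4H_3^{-1}.
\end{equation}

\emph{Step 2: the relation forces $\eta=0$.} The matrix $\theta(w)$ is hyperbolic with determinant $1$, so $\theta(w)-I$ is invertible. For $W$ close to $W_0=\theta(w)\oplus I_E$, write
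$$
W-I=\begin{pmatrix}X_{11}&X_{12}\\X_{21}&X_{22}\end{pmatrix}\ \text{on }\R^2\oplus E,
\qquad\Phi(W)=X_{22}-X_{21}X_{11}^{-1}X_{12}.
$$
The Schur complement $\Phi$ is analytic, and $\operatorname{rank}(W-I)=2+\operatorname{rank}\Phi(W)$. Since $X_{12}$ and $X_{21}$ vanish at $W_0$, the derivative of $\Phi$ at $W_0$ is $\dot W\mapsto\dot W_{EE}$.

Now regard $q=(\ell',\tau_1',\dots,\tau_4')$ and $\eta$ as independent variables, near $q_0=(\ell,\tau_1,\dots,\tau_4)$ and $0$ respectively, without imposing \eqref{e.relation}. With $H_i$ given by \eqref{e.H}, define
$$
\Psi(q,\eta)=\Phi(H_1H_2^{-1})-\Phi(H_4H_3^{-1}).
$$
If $\eta=0$, then each $H_i$ fixes a hyperplane pointwise. Hence $H_1H_2^{-1}-I$ and $H_4H_3^{-1}-I$ have rank at most $2$, and therefore
\begin{equation}\label{e.vanish}
\Psi(q,0)=0\quad\text{for \emph{all} $q$ near $q_0$.}
\end{equation}

At $(q_0,0)$, each $H_i$ preserves $\R^2$ and is the identity on $E$. So the lower right block of the derivative of $H_1H_2^{-1}$ is $(\dot H_1)_{EE}-(\dot H_2)_{EE}$, and similarly for $H_4H_3^{-1}$. In the direction $\dot\eta$ we have $\dot H_i=\tau_i(0\oplus\dot\eta)\tau_i^{-1}$, whose lower right block is $(A_i)_{EE}\,\dot\eta\,(A_i^{-1})_{EE}$. Thus $\partial_\eta\Psi(q_0,0)=\Lambda_A$. By \eqref{e.vanish},
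$$
\Psi(q,\eta)=\Big(\int_0^1\partial_\eta\Psi(q,t\eta)\,dt\Big)\eta .
$$
Near $(q_0,0)$ the operator in parentheses is close to $\Lambda_A$, hence invertible. For our representation, \eqref{e.relation} gives $\Psi(q,\eta)=0$, so $\eta=0$. An involution close to $-I_E$ equals $-I_E$, and we conclude that $\rho(b)=e^{\ell'/2}\oplus J$.

\emph{Step 3: recovering the page.} We can now write $H_i=I+v_i\otimes\varphi_i$, with a vector $v_i$ and a linear form $\varphi_i$. Let $W$ be the common value in \eqref{e.relation}. Then $W-I$ has rank exactly $2$. Its image $V'$ is contained in $\langle v_1,v_2\rangle$ and its kernel $E'$ contains $\ker\varphi_1\cap\ker\varphi_2$. By dimension, both inclusions are equalities. The same holds for the indices $3,4$. Hence every $H_i$ preserves $V'$ and fixes $E'$ pointwise.

The spaces $V'$ and $E'$ are close to $\R^2$ and $E$. Multiplying all the $\tau_i'$ on the left by one matrix close to $I$, we may assume that $V'=\R^2$ and $E'=E$. Then $H_i=\theta'(h_i)\oplus I_E$ for a representation $\theta'$ of $S$ close to $\theta$. Each $\theta'(h_i)$ has eigenvalues $e^{\ell'}$ and $1$, so $\theta'$ is a page. Choose frames $g_i'$ for it close to the $g_i$.

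The matrix $(g_i'\oplus I_E)^{-1}\tau_i'$ commutes with $e^{\ell'}\oplus I_L$. So it equals $c_i(1\oplus A_i')$, with $c_i$ close to $1$ and $A_i'$ close to $A_i$. This gives $\rho(b)=\rho_{\theta',A'}(b)$ and $\rho(t_i)=(c_i/c_1)\,\rho_{\theta',A'}(t_i)$.
\end{proof}

\section{Proof of the main theorem}\label{s.conclusion}

\subsection{Generic quadruples and Zariski density}

Say that $(\theta,A)$ is \emph{generic} if $\Lambda_A$ is invertible and $e_1$ is a cyclic vector both for $\rho_{\theta,A}(t_2)$ and for its transpose. This is an open condition on $(\theta,A)$.

\begin{lem}\label{l.generic}
For each page $\theta$, the pair $(\theta,A)$ is generic for a dense set of $A\in\GL(L)^4$.
\end{lem}

\begin{proof}
The condition is that three determinants do not vanish, and these are rational functions of $A$. So it suffices to give one example, which need not be separated. Let $Z\in\GL(L)$ be the cyclic permutation $e_2\mapsto e_3\mapsto\dots\mapsto e_d\mapsto e_2$, and take $A=(Z^{-1},I,I,I)$. Then
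$$
\Lambda_A(\eta)=(Z^{-1})_{EE}\,\eta\,Z_{EE}-\eta .
$$
Since $Z_{EE}$ is nilpotent, $\Lambda_A$ is invertible.

By \eqref{e.syllable}, $T\coloneqq\rho_{\theta,A}(t_2)=(1\oplus Z)(M\oplus I_E)$ with $M=g_1^{-1}g_2$. No entry of $M$ vanishes: this follows from Lemma~\ref{l.crossing}, since reducing the crossing $(1,1,2)$ multiplies $M$ on both sides by diagonal matrices. Now $Te_1=M_{11}e_1+M_{21}e_3$, and $T$ sends $e_3\mapsto\dots\mapsto e_d\mapsto e_2$. The transpose sends $e_1$ to $M_{11}e_1+M_{12}e_2$, and sends $e_2\mapsto e_d\mapsto\dots\mapsto e_3$. So $e_1$ is cyclic for both.
\end{proof}

\begin{lem}\label{l.Zariski}
If $(\theta,A)$ is generic and satisfies the hypotheses of Proposition~\ref{p.QI}, then every representation equivalent to $\rho=\rho_{\theta,A}$ has Zariski closure containing $\SL(d,\R)$.
\end{lem}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of the Zariski closure of $\R^*\rho(\Gamma)$. Passing to commutators, we see that it suffices to prove $\mathfrak{sl}(d,\R)\subset\mathfrak g$.

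The Zariski closure of $\langle B^2\rangle$ is $\R^*\oplus I_L$. So $\mathfrak g$ contains the projection $P=e_1\otimes e_1^*$, and also its conjugates $v\otimes\varphi$, where $v=\rho(\gamma)e_1$ and $\varphi=e_1^*\circ\rho(\gamma)^{-1}$. Since $\mathfrak g$ is invariant under $\operatorname{ad}P$, it contains each of the two off-diagonal blocks of $v\otimes\varphi$ with respect to $\R\oplus L$. These are
$$
\varphi(e_1)\,v_L\otimes e_1^*\qquad\text{and}\qquad e_1^*(v)\,e_1\otimes\varphi|_L ,
$$
where $v_L$ is the $L$-component of $v$. The scalars $\varphi(e_1)$ and $e_1^*(v)$ are nonzero by Proposition~\ref{p.QI}. By genericity, the vectors $v_L$ span $L$ and the forms $\varphi|_L$ span $L^*$ as $\gamma$ varies. So $\mathfrak g$ contains $L\otimes e_1^*$ and $e_1\otimes L^*$, which generate $\mathfrak{sl}(d,\R)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t.main}]
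The assertions about $\Gamma$ were proved in \S\ref{ss.group}. By Lemma~\ref{l.separated}, there is a compact set $\cA$ of separated quadruples whose interior realizes all sixteen choices of signs of the $\det A_i$. Let $\ell_0$ be given by Proposition~\ref{p.QI}. Define $\Omega$ as the set of representations equivalent to some $\rho_{\theta,A}$, where $\ell<\ell_0$, the quadruple $A$ is interior to $\cA$, and $(\theta,A)$ is generic. By Proposition~\ref{p.persistence}, $\Omega$ is open.

Take any page with $\ell<\ell_0$. By Lemma~\ref{l.generic}, we can choose $A$ interior to $\cA$ so that $(\theta,A)$ is generic and all the $\tau_i$ have positive determinant. The sign of $\det B$ is $(-1)^d$. So each generator has a real multiple of determinant $1$, and $\Omega$ meets $\Hom(\Gamma,\SL(d,\R))$.

Property (i) is invariant under equivalence, and follows from Proposition~\ref{p.QI}. Property (iii) is Lemma~\ref{l.Zariski}.

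For (ii), recall that $B^2=e^\ell\oplus I_L$. For $n\ge0$, the ratio $\sigma_p/\sigma_{p+1}$ equals $1$ on $B^{2n}$ if $p\ge2$, and it equals $1$ on $B^{-2n}$ if $p=1$. Since $b$ has infinite order, no representation in $\Omega$ is $p$-dominated.

For (iv), deform the page so as to change $\ell$, and keep the determinant fixed by rescaling the generators. The number $e^\ell$ is the ratio of the two eigenvalues of the image of $b^2$, so the deformed representations are not conjugate to the original one.
\end{proof}

\subsection{Some questions}\label{ss.questions}

The proof of Proposition~\ref{p.persistence} also works for $d=3$, but the cones of Section~\ref{s.cones} do not. Condition \eqref{e.separated} asks that each of the eight vectors $J^\epsilon x_i$ be strictly separated from all the others by a linear hyperplane of $L$. In a plane, this is possible for at most three vectors.

\begin{question}
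Is every robustly quasi-isometric representation of a non-elementary torsion-free hyperbolic group into $\SL(3,\R)$ Anosov?
\end{question}

By \cite{CT}, a positive answer would imply that only free groups and surface groups have such representations.

For a free group, every nontrivial word map on $\SL(d)$ is dominant \cite{Borel}, so no nontrivial element can keep a multiple eigenvalue on an open set of representations. Our mechanism therefore says nothing about the following case of \cite[Problem~1.1]{CLP}.

\begin{question}
Does a non-abelian free group have a nonempty open set of quasi-isometric embeddings into $\SL(d,\R)$, for some $d$, none of which is Anosov?
\end{question}

\appendix

\section{An estimate on the four-holed sphere}\label{s.appendix}

We prove Lemma~\ref{l.crossing}. To compare $\log\det\theta$ with hyperbolic distance we use a Lipschitz map which is maximally stretched along $\partial\Sigma$, in the spirit of \cite{Thurston}.

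We need the collar lemma in the following form \cite[Proposition~3.1.8]{Buser}. In a hyperbolic pair of pants, give each boundary geodesic, of length $l$, its neighborhood of width $\operatorname{arcsinh}(1/\sinh(l/2))$. Then these three \emph{collars} are disjoint embedded annuli. For a page, the collars of $\partial\Sigma$ have width $\omega$, and the collars on the two sides of $w$ have width greater than $1$.

\begin{lem}\label{l.Lipschitz}
For every page there is a $1$-Lipschitz function $F\colon\tilde\Sigma\to\R$ such that:
\begin{enumerate}
\item $F(\theta(s)z)=F(z)+\log\det\theta(s)$ for all $s\in S$;
\item $F\big(g_i(e^a\sqrt{-1})\big)=a$ for all $a\in\R$ and all $i$;
\item $F$ is constant on every geodesic segment of length $\omega$ which leaves $\partial\tilde\Sigma$ orthogonally.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c_i$ be the boundary geodesic oriented by $h_i$, and let $Y$ be the pair of pants bounded by $c_1$, $c_2$ and $w$. Since $c_1$ and $c_2$ have the same length, $Y$ has an isometric reflection $\varsigma$ exchanging them. It sends the oriented curve $c_1$ to the oriented curve $c_2$. It also exchanges the two seams (simple common perpendiculars) joining $c_1$ and $c_2$ to $w$.

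The fixed arc of $\varsigma$ cuts $Y$ into two annuli $Y_1\supset c_1$ and $Y_2\supset c_2$ with locally convex boundary. The annulus $Y_1$ contains the collar of $c_1$ and the seam from $c_1$ to $w$, since each of these is connected and disjoint from its image under $\varsigma$. The nearest point projection $Y_1\to c_1$ is well defined, and at distance $t$ from $c_1$ its derivative has norm $1/\cosh t$. Identify $c_1$ with $\R/\ell\Z$ by oriented arc length, with origin at the foot of the seam. Extending the projection to $Y_2$ by $\varsigma$-invariance gives a $1$-Lipschitz map $f\colon Y\to\R/\ell\Z$. It has degree $1$ on $h_1$ and on $h_2$, hence degree $0$ on $w$.

Let $U$ be the closed $1$-neighborhood of $w$ in $Y$. It is an annulus disjoint from the collars of $c_1$ and $c_2$. So on $U$ the local Lipschitz constant of $f$ is at most $1/\cosh\omega=\tanh(\ell/2)\le\ell/2$. Lift $f|_U$ to the function $\tilde f\colon U\to\R$ which vanishes on the seam coming from $c_1$. Since $\varsigma$ has fixed points in $U$, the lift is $\varsigma$-invariant, so it vanishes on the other seam too. Every point of $U$ is joined to a seam by a path in $U$ of length at most $2$, so $|\tilde f|\le\ell$.

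On $U$, replace $f$ by $d(\cdot,w)\,\tilde f \bmod\ell$. This function has local Lipschitz constant at most $3\ell/2<1$. The new map is thus still $1$-Lipschitz, and it vanishes on $w$ and on both seams.

Do the same on the other pair of pants. The two maps glue to a $1$-Lipschitz map $\Sigma\to\R/\ell\Z$. Let $F$ be its lift which vanishes on the axis of $\theta(w)$. Property (i) holds for the generators $h_i$, hence for all $s$. The perpendicular from the axis of $\theta(w)$ to $o_i$ is a lift of a seam, so $F(o_i)=0$, and (ii) follows. Property (iii) holds because on each boundary collar our map factors through the nearest point projection.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.crossing}]
Let $z$ and $z'$ be the two points \eqref{e.feet}, and put $\delta=F(z')-F(z)$. By parts (i) and (ii) of Lemma~\ref{l.Lipschitz},
\begin{equation}\label{e.delta}
\delta=\log\det\theta(s)+a'-a .
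\end{equation}
The collar lemma gives $D\ge2\omega$. By part (iii), $F$ is constant on the initial and final pieces of length $\omega$ of the segment $[z,z']$. Hence $|\delta|\le D-2\omega$.

Define $M_0$ by
\begin{equation}\label{e.M0}
M=e^{\delta/2}\,\diag(e^a,1)\,M_0\,\diag(e^{-a'},1).
\end{equation}
Since $|\det M|=\det\theta(s)$, equation \eqref{e.delta} gives $|\det M_0|=1$. By the choice of the frames and of $a,a'$, the isometry $M_0$ has three properties:
\begin{itemize}
\item it sends the imaginary axis to a geodesic in $\{\operatorname{Re}>0\}$ at distance $D$;
\item the common perpendicular of these two geodesics joins $\sqrt{-1}$ to $M_0(\sqrt{-1})$;
\item it sends $\{\operatorname{Re}>0\}$ to the half-plane which contains the imaginary axis.
\end{itemize}
Exactly two isometries have these properties. They are obtained by applying either the reflection in the imaginary axis or the half-turn about $\sqrt{-1}$, and then translating by $D$ along the unit circle towards $1$. Thus
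$$
M_0=\pm\begin{pmatrix}\cosh\frac D2&-\sinh\frac D2\\[2pt] \sinh\frac D2&-\cosh\frac D2\end{pmatrix}
\quad\text{or}\quad
M_0=\pm\begin{pmatrix}\sinh\frac D2&-\cosh\frac D2\\[2pt] \cosh\frac D2&-\sinh\frac D2\end{pmatrix}.
$$
As $D\ge2\omega>4$, both $\cosh\frac D2$ and $\sinh\frac D2$ lie between $\frac13e^{D/2}$ and $e^{D/2}$. The crossing is reduced and $\ell<\frac12$, so $e^a$, $e^{-a'}$ and $e^{a-a'}$ lie in $[\frac12,2]$. The signs and the bounds on the entries of $M$ now follow from \eqref{e.M0}, and so does $|\det M|=e^{\delta+a-a'}\le2e^\delta$.
\end{proof}

\begin{thebibliography}{DGKLM}

\bibitem[AC]{AC} J.~W. Anderson and R.~D. Canary, \emph{Algebraic limits of Kleinian groups which rearrange the pages of a book}, Invent. Math. 126 (1996), 205--214.

\bibitem[Ba]{Barbot} T. Barbot, \emph{Three-dimensional Anosov flag manifolds}, Geom. Topol. 14 (2010), 153--191.

\bibitem[BF]{BF} M. Bestvina and M. Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992), 85--101; addendum and correction, ibid. 43 (1996), 783--788.

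\bibitem[BPS]{BPS} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019), 3343--3414.

\bibitem[BDP]{BDP} C. Bonatti, L.~J. D\'iaz and E.~R. Pujals, \emph{A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources}, Ann. of Math. 158 (2003), 355--418.

\bibitem[Bo]{Borel} A. Borel, \emph{On free subgroups of semi-simple groups}, Enseign. Math. 29 (1983), 151--164.

\bibitem[Bu]{Buser} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem[CT]{CT} R. Canary and K. Tsouvalas, \emph{Topological restrictions on Anosov representations}, J. Topol. 13 (2020), 1497--1520.

\bibitem[CLP]{CLP} L. Carvajales, P. Lessa and R. Potrie, \emph{Quasi-isometric free group representations into $\mathrm{SL}_3(\R)$}, arXiv:2411.03509.

\bibitem[DGKLM]{DGKLM} J. Danciger, F. Gu\'eritaud, F. Kassel, G.-S. Lee and L. Marquis, \emph{Convex cocompactness for Coxeter groups}, J. Eur. Math. Soc. 27 (2025).

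\bibitem[Go]{Goldman} W.~M. Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller theory, Vol. II, Eur. Math. Soc., 2009, 611--684.

\bibitem[GW]{GW} O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012), 357--438.

\bibitem[KLP]{KLP} M. Kapovich, B. Leeb and J. Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and euclidean buildings}, Geom. Topol. 22 (2018), 3827--3923.

\bibitem[Ka]{Kassel} F. Kassel, \emph{Geometric structures and representations of discrete groups}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro, 2018.

\bibitem[Lab]{Labourie} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006), 51--114.

\bibitem[Lah]{Lahn} M. Lahn, \emph{Reducible suspensions of Anosov representations}, arXiv:2312.09886.

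\bibitem[LPS]{LPS} L. Louder, C. Perin and R. Sklinos, \emph{Hyperbolic towers and independent generic sets in the theory of free groups}, arXiv:1208.2858.

\bibitem[Po]{Potrie} R. Potrie, \emph{Robust dynamics, invariant structures and topological classification}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro, 2018.

\bibitem[Su]{Sullivan} D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics II: structural stability implies hyperbolicity for Kleinian groups}, Acta Math. 155 (1985), 243--260.

\bibitem[Th]{Thurston} W.~P. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\bibitem[Ts1]{Ts1} K. Tsouvalas, \emph{Robust quasi-isometric embeddings inapproximable by Anosov representations}, arXiv:2402.09339.

\bibitem[Ts2]{Ts2} K. Tsouvalas, \emph{Robust quasi-isometric embeddings of virtually free groups}, arXiv:2603.25098.

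\bibitem[Vi]{Vinberg} E.~B. Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. 5 (1971), 1083--1119.

\end{thebibliography}

\end{document}
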